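\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\LN}{\mathcal{L}^N}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Short proofs for dislocation equations]{Short proofs of global existence and uniqueness for dislocation equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barles, Cardaliaguet, Ley and Monneau proved that the nonlocal, non monotone eikonal equation of dislocation dynamics has weak solutions for all time, and gave conditions under which these are classical and unique. We prove both theorems in full, starting from the definition of a solution. Existence comes from an explicit time-stepping formula, without a fixed point theorem, a comparison principle or a stability theorem. Uniqueness comes from a control formula and from integrating a truncation of the solution, without any estimate of perimeters or curvatures.
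\end{abstract}

\maketitle

\section{Introduction}

A dislocation is a line defect of a crystal, and metals deform plastically because such lines move. In the model of Rodney, Le Bouar and Finel \cite{rlf}, the line stays in a plane and is driven by two stresses: the one it generates itself, given by a convolution with a kernel $c_0$, and an external one, $c_1$. If $\chi(\cdot,t)$ is the indicator function of the region of $\R^N$ that the line encloses ($N=2$ in the physical situation), its normal velocity is
$$
c[\chi](x,t)=\int_{\R^N}c_0(x-y,t)\chi(y,t)\,dy+c_1(x,t).
$$
Writing the region as $\{u(\cdot,t)\ge0\}$ leads to the problem
\begin{equation}\label{disloc}
u_t=c[\1_{\{u\ge0\}}]\,|Du|\quad\text{in }\R^N\times(0,T),\qquad u(\cdot,0)=u_0 .
\end{equation}

The kernel may change sign, so that (\ref{disloc}) has no comparison principle. Moreover $\1_{\{u\ge0\}}$ is unstable when $\{u=0\}$ has positive measure. The first results concerned short times \cite{ahlm} or nonnegative velocities \cite{acm,bl}. Barles, Cardaliaguet, Ley and Monneau \cite{bclm} then introduced weak solutions and established two main theorems about them, one on global existence and one on uniqueness. Our purpose is to give short, self-contained proofs of these two theorems. The last part of \cite{bclm}, on Slep\v{c}ev's formulation for nonnegative kernels, is a separate matter and is not considered here.

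\subsection{Weak solutions and the two theorems}

The definition, hypotheses and theorems below are those of \cite{bclm}. The meaning of ``$L^1$-viscosity solution'' is recalled in Definition \ref{defL1}.

\begin{Definition}{\bf (Weak solutions)}\label{defweak}\\
A function $u\in W^{1,\infty}(\R^N\times[0,T))$ is a weak solution of (\ref{disloc}) if it is an $L^1$-viscosity solution of $u_t=c[\chi]|Du|$, $u(\cdot,0)=u_0$, for some measurable $\chi:\R^N\times(0,T)\to[0,1]$ such that
\begin{equation}\label{sandwich}
\1_{\{u>0\}}\le\chi\le\1_{\{u\ge0\}}\quad\text{almost everywhere.}
\end{equation}
It is called classical if, in addition, $\{u=0\}$ is a null set.
\end{Definition}

\noindent{\bf (H0)} $u_0:\R^N\to[-1,1]$ is Lipschitz continuous and equals $-1$ for $|x|\ge R_0$.

\smallskip
\noindent{\bf (H1)} $c_0\in C([0,T);L^1(\R^N))$, with $|c_0(\cdot,t)|_{L^1}\le M_0$ and $|D_xc_0(\cdot,t)|_{L^1}\le L_0$ for almost every $t$. The function $c_1$ is continuous on $\R^N\times[0,T)$, bounded by $M_1$ and $L_1$-Lipschitz in $x$.

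\begin{Theorem}{\bf (Global existence)}\label{thexist}\\
If {\bf (H0)} and {\bf (H1)} hold, then for every $T>0$ problem (\ref{disloc}) has a weak solution on $[0,T)$.
\end{Theorem}

Weak solutions need not be unique \cite[Example 3.1]{bclm}. The second theorem concerns expanding fronts and involves one more hypothesis.

\smallskip
\noindent{\bf (H2)} There are constants $m_0,N_1$ and a function $N_0\in L^1(\R^N)$ such that $|c_0|\le m_0$ and, for all $x,h,t$,
\begin{align*}
|c_0(x+h,t)+c_0(x-h,t)-2c_0(x,t)|&\le N_0(x)|h|^2,\\
|c_1(x+h,t)+c_1(x-h,t)-2c_1(x,t)|&\le N_1|h|^2.
\end{align*}
We call $w$ \emph{semiconvex} with constant $C$ if $w(x+h)+w(x-h)-2w(x)\ge-C|h|^2$ for all $x,h$.

\begin{Theorem}{\bf (Classical solutions and uniqueness)}\label{thuniq}\\
Assume {\bf (H0)} and {\bf (H1)}. Suppose that, for some $\delta\ge0$, we have $c[\chi]\ge\delta$ for every measurable $\chi$ with values in $[0,1]$, and that, for some $\eta_0>0$,
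\begin{equation}\label{lgb0}
-|u_0|-|Du_0|\le-\eta_0\quad\text{in the viscosity sense in }\R^N.
\end{equation}
Then every weak solution $u$ is classical, the map $t\mapsto\1_{\{u(\cdot,t)\ge0\}}$ is continuous into $L^1(\R^N)$, the velocity $c[\1_{\{u\ge0\}}]$ is continuous, and (\ref{disloc}) holds in the usual viscosity sense. The weak solution is unique if {\bf (H2)} holds and

(i) either $\delta>0$,

(ii) or $\delta=0$ and $u_0$ is semiconvex.
\end{Theorem}

Condition (\ref{lgb0}) says that $|u_0(y)|+|D\phi(y)|\ge\eta_0$ whenever $\phi$ is smooth and $u_0-\phi$ has a local maximum at $y$.

\subsection{Comparison with earlier proofs}

In \cite{bclm}, Theorem \ref{thexist} is obtained by regularizing the indicator function, applying Schauder's theorem, and passing to the limit with the stability theorem of Barles \cite{barles}. Barles, Cardaliaguet, Ley and Monteillet \cite{bclmt1} avoid the regularization by using Kakutani's theorem, following Giga, Goto and Ishii \cite{ggi}. They still need the stability theorem, together with existence and comparison for equations that are measurable in time.

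We use none of these results. On each time step we freeze the front and apply the Hopf--Lax formula, and we check directly that a limit of the resulting functions satisfies the definition. The closest earlier work is that of Monteillet \cite{mont}, who obtained weak solutions as limits of numerical schemes. Our passage to the limit is the Barles--Souganidis argument \cite{bs}, with the test function corrected by a time integral, an idea due to Barles \cite{barles}. The formula we use is exact on affine functions and controls Lipschitz constants, which reduces the verification to a few lines.

The proofs of Theorem \ref{thuniq} in \cite{bclm,bl,bclmt2} all rely on Ley's lower gradient bound \cite{ley}. For case (i), \cite{bclm} adds an interior ball property, derived from Pontryagin's principle, and perimeter estimates. These were removed in \cite{bclmt2}, where $\delta>0$ is assumed. Case (ii) is taken from Barles and Ley \cite{bl}, who quote the propagation of semiconvexity and control the level sets through ${\rm div}(c\,Du/|Du|)$.

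Here the gradient bound, the semiconvexity and the dependence on the velocity are each read off the classical control formula in a few lines. (For gradient bounds obtained along characteristics, see also \cite{hh}.) The two cases then follow from a single lemma. Its proof in case (i), and the way we conclude from it, are essentially those of \cite{bclmt2}. In case (ii) we simplify an integration by parts of \cite{bl}: using $\Delta u$ at the current time makes both the curvature term and the transport estimate of that paper unnecessary.

\subsection{Organization of the paper}

Section \ref{seclocal} collects what we need about the equation with a prescribed velocity. Section \ref{secexist} proves Theorem \ref{thexist}, and uses nothing from Section \ref{seclocal} after Definition \ref{defL1}. Section \ref{secuniq} proves Theorem \ref{thuniq}. The control formula is classical, but we prove it in the Appendix, so that no theorem on viscosity solutions has to be quoted.

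We take for granted Ascoli's theorem, weak-$*$ compactness in $L^\infty$, the Cauchy--Lipschitz theorem and Gronwall's lemma. We also use that a Lipschitz function is differentiable almost everywhere, and that its gradient vanishes almost everywhere on each level set \cite{eg}. Lebesgue measure is denoted by $\LN$.

\section{The eikonal equation with a prescribed velocity}\label{seclocal}

Set $M=M_0+M_1$, $L=L_0+L_1$ and $\Lambda=e^{LT}|Du_0|_\infty$. We consider
\begin{equation}\label{eik}
u_t=c(x,t)|Du|\quad\text{in }\R^N\times(0,T),\qquad u(\cdot,0)=u_0,
\end{equation}
under the assumption

\smallskip
\noindent{\bf (H3)} $c$ is measurable in $t$, bounded by $M$ and $L$-Lipschitz in $x$.

\smallskip
\noindent By {\bf (H1)}, $|c_0(\cdot+h,t)-c_0(\cdot,t)|_{L^1}\le L_0|h|$. Hence $c[\chi]$ satisfies {\bf (H3)} whenever $0\le\chi\le1$.

The following notion goes back to Ishii \cite{ishii}. We state it as in \cite{bclm}, and only for bounded Lipschitz functions.

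\begin{Definition}{\bf ($L^1$-viscosity solutions)}\label{defL1}\\
A bounded Lipschitz function $u$ is a subsolution for the velocity $c$ if the following holds. Let $b\in L^1(0,T)$, let $\varphi(x,t)$ be smooth and let $G(x,t,p)$ be continuous. Suppose that $u-\int_0^tb-\varphi$ has a local maximum at $(x_0,t_0)\in\R^N\times(0,T)$, and that, with $p_0=D\varphi(x_0,t_0)$,
\begin{equation}\label{bG}
c(x,t)|p|-b(t)\le G(x,t,p)
\end{equation}
for all $(x,p)$ near $(x_0,p_0)$ and almost all $t$ near $t_0$. Then
$$\varphi_t(x_0,t_0)\le G(x_0,t_0,p_0).$$
Supersolutions are defined with a local minimum and both inequalities reversed. An $L^1$-viscosity solution of (\ref{eik}) is a subsolution and supersolution with $u(\cdot,0)=u_0$.
\end{Definition}

Note that $u$ is a supersolution for $c$ exactly when $-u$ is a subsolution for $-c$.

Fix $t\in[0,T)$. A \emph{control} is a measurable map $a:(0,t)\to\overline B(0,1)$. We put $X_a(x)=z(0)$, where $z$ solves
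\begin{equation}\label{ode}
\dot z(s)=c(z(s),s)\,a(s)\quad\text{a.e. in }(0,t),\qquad z(t)=x.
\end{equation}
The map $X_a$ is a bijection of $\R^N$ with $|X_a(x)-x|\le MT$. By Gronwall's lemma, both $X_a$ and $X_a^{-1}$ are $e^{LT}$-Lipschitz. When $c\ge0$, the solutions of (\ref{ode}) are exactly the Lipschitz paths ending at $x$ that satisfy $|\dot z|\le c(z,s)$ almost everywhere. We call these paths \emph{admissible}.

\begin{Theorem}{\bf (Control formula)}\label{thcontrol}\\
If $c\ge0$ satisfies {\bf (H3)}, every bounded Lipschitz $L^1$-viscosity solution of (\ref{eik}) is given by
\begin{equation}\label{control}
u(x,t)=\max_a\,u_0(X_a(x)).
\end{equation}
\end{Theorem}

The proof is in the Appendix. The formula yields all the estimates we need.

\begin{Proposition}{\bf (Estimates for nonnegative velocities)}\label{prop}\\
Assume {\bf (H0)}, {\bf (H3)} and $c\ge\delta\ge0$. Let $u$ be a bounded Lipschitz $L^1$-viscosity solution of (\ref{eik}), and let $0\le t<T$.
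\begin{itemize}
\item[(a)] $u=-1$ for $|x|\ge R:=R_0+MT$, and $u_t\ge\delta|Du|$ almost everywhere.
\item[(b)] If $\tilde u$ is such a solution for another velocity $\tilde c\ge0$ satisfying {\bf (H3)}, then
$$|(u-\tilde u)(\cdot,t)|_\infty\le\Lambda\int_0^t|(c-\tilde c)(\cdot,s)|_\infty\,ds.$$
\item[(c)] If (\ref{lgb0}) holds, then $|u(x,t)|+e^{LT}|Du(x,t)|\ge\eta_0$ at every point $x$ where $u(\cdot,t)$ is differentiable.
\item[(d)] If $u_0$ is semiconvex and $|c(x+h,s)+c(x-h,s)-2c(x,s)|\le N_2|h|^2$ for all $x,h,s$, then $u(\cdot,t)$ is semiconvex with a constant $C'$ independent of $t$.
\end{itemize}
\end{Proposition}

\noindent{\bf Proof of Proposition \ref{prop}.}

\noindent(a) The first claim follows from (\ref{control}) and $|X_a(x)-x|\le MT$. If $|y-x|\le\delta\tau$, an admissible path ending at $y$ at time $t$ can be prolonged by a segment so as to reach $x$ at time $t+\tau$. Hence $u(x,t+\tau)\ge u(y,t)$, which gives $u_t\ge\delta|Du|$ wherever $u$ is differentiable.

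\smallskip
\noindent(b) Solve (\ref{ode}) for $c$ and for $\tilde c$ with the same control. Then $|\dot z-\dot{\tilde z}|\le L|z-\tilde z|+|(c-\tilde c)(\cdot,s)|_\infty$, and we apply Gronwall's lemma and (\ref{control}).

\smallskip
\noindent(c) Let $a$ be optimal for $(x,t)$ and put $y_0=X_a(x)$. By (\ref{control}),
$$u_0(y)\le u(X_a^{-1}(y),t)\quad\text{for all }y,\text{ with equality at }y_0.$$
So, for any $\lambda>e^{LT}|Du(x,t)|$, the function $u_0(y)-\lambda|y-y_0|$ has a strict local maximum at $y_0$. Therefore $u_0(y)-\lambda(|y-y_0|^2+\e^2)^{1/2}$ has local maxima $y_\e\to y_0$ as $\e\to0$, and (\ref{lgb0}) gives $|u_0(y_\e)|+\lambda\ge\eta_0$. Since $u_0(y_0)=u(x,t)$, the claim follows.

\smallskip
\noindent(d) Let $a$ be optimal for $(x,t)$, and let $z$ and $z_\pm$ solve (\ref{ode}) with this control and with endpoints $x$ and $x\pm h$. Write $z_\pm=m\pm\ell$. Then $|\ell|\le e^{LT}|h|$, $m(t)=z(t)$ and
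$$|\dot m-\dot z|\le\tfrac12N_2|\ell|^2+L|m-z|,$$
so that $|m(0)-z(0)|\le\frac12N_2Te^{3LT}|h|^2$. If $C$ is the semiconvexity constant of $u_0$, we obtain
\begin{align*}
u(x+h,t)+u(x-h,t)&\ge u_0(z_+(0))+u_0(z_-(0))\\
&\ge2u_0(m(0))-C|\ell(0)|^2\ \ge\ 2u(x,t)-C'|h|^2,
\end{align*}
with $C'=(C+N_2T\Lambda)e^{2LT}$.\hfill$\Box$

\section{Existence of weak solutions}\label{secexist}

For a Lipschitz function $w$ and a real number $r$, set
$$
E_rw(x)=\max_{|y-x|\le r}w(y)\quad\text{if }r\ge0,\qquad
E_rw(x)=\min_{|y-x|\le-r}w(y)\quad\text{if }r\le0 .
$$
The value $E_rw(x)$ is a nondecreasing function of the restriction of $w$ to $\overline B(x,|r|)$. If $w$ is affine with gradient $p$, then $E_rw=w+r|p|$. Finally,
\begin{equation}\label{Elip}
|E_rw(x)-E_{r'}w(x')|\le|Dw|_\infty\big(|x-x'|+|r-r'|\big).
\end{equation}
This is clear when $r$ and $r'$ have the same sign, and the other case follows by passing through $r=0$.

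\medskip
\noindent{\bf Proof of Theorem \ref{thexist}.}

\noindent{\it 1. Explicit approximations.}
Let $t_k=kT/n$ and $u_n(\cdot,0)=u_0$. Once $u_n(\cdot,t_k)$ is known, put
$$\chi_n(\cdot,s)=\1_{\{u_n(\cdot,t_k)\ge0\}},\qquad c_n(\cdot,s)=c[\chi_n](\cdot,s)\qquad\text{for }t_k\le s<t_{k+1},$$
and define, for $t_k<t\le t_{k+1}$,
\begin{equation}\label{scheme}
u_n(x,t)=E_r[u_n(\cdot,t_k)](x),\qquad\text{where }r=\int_{t_k}^tc_n(x,s)\,ds .
\end{equation}
Clearly $|u_n|\le1$. The radius $r$ is $(LT/n)$-Lipschitz in $x$ and $M$-Lipschitz in $t$. By (\ref{Elip}), each step multiplies the Lipschitz constant in $x$ by at most $1+LT/n$. Hence $u_n$ is $\Lambda$-Lipschitz in $x$ and $M\Lambda$-Lipschitz in $t$.

\smallskip
\noindent{\it 2. Extraction of a limit.}
Along a subsequence, $u_n\to u$ locally uniformly and $\chi_n\to\chi$ weakly-$*$ in $L^\infty$. The function $u$ is bounded and Lipschitz, $u(\cdot,0)=u_0$, and $0\le\chi\le1$. Since $|u_n(x,t)-u_n(x,t_k)|\le M\Lambda T/n$ in (\ref{scheme}), we have $\chi_n=1$ for large $n$ on each compact subset of $\{u>0\}$, and $\chi_n=0$ for large $n$ on each compact subset of $\{u<0\}$. This proves (\ref{sandwich}).

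Let $c=c[\chi]$. For fixed $x$, the function $(y,s)\mapsto c_0(x-y,s)$ is integrable on $\R^N\times(0,T)$, so
\begin{equation}\label{weakc}
\int_0^t(c_n-c)(x,s)\,ds\longrightarrow0 .
\end{equation}
The convergence is uniform in $t$, because these integrals are $2M$-Lipschitz in $t$.

\smallskip
\noindent{\it 3. The limit is a solution for the velocity $c$.}
Let $b,\varphi,G,x_0,t_0,p_0$ be as in the definition of a subsolution. Adding $|x-x_0|^2+(t-t_0)^2$ to $\varphi$, we may assume that the maximum is strict. Set
$$b_n(s)=b(s)+(c_n-c)(x_0,s)\,|p_0|.$$
By (\ref{weakc}), $u_n-\int_0^tb_n-\varphi$ converges locally uniformly to $u-\int_0^tb-\varphi$. Its maximum over a small fixed compact neighbourhood of $(x_0,t_0)$ is therefore attained at points $(x_n,s_n)\to(x_0,t_0)$.

Choose $k$ with $t_k<s_n\le t_{k+1}$ and put $\tau=s_n-t_k$, so that $0<\tau\le T/n$. For large $n$ and $|y-x_n|\le M\tau$, maximality and the expansion of $\varphi$ give
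$$
u_n(y,t_k)\le u_n(x_n,s_n)+p_0\cdot(y-x_n)-\tau\varphi_t(x_0,t_0)-\int_{t_k}^{s_n}b_n\,ds+o(\tau),
$$
where $o(\tau)/\tau\to0$ as $n\to\infty$, uniformly in $y$. Apply $E_r$ to both sides at the point $x_n$, with $r=\int_{t_k}^{s_n}c_n(x_n,s)\,ds$; this is legitimate since $|r|\le M\tau$. By (\ref{scheme}) the left side becomes $u_n(x_n,s_n)$, while the right side is affine in $y$. Hence
\begin{align*}
\tau\varphi_t(x_0,t_0)&\le\int_{t_k}^{s_n}\big(c_n(x_n,s)|p_0|-b_n(s)\big)\,ds+o(\tau)\\
&=\int_{t_k}^{s_n}\big(c(x_0,s)|p_0|-b(s)\big)\,ds+o(\tau)\\
&\le\int_{t_k}^{s_n}G(x_0,s,p_0)\,ds+o(\tau).
\end{align*}
The equality uses $|c_n(x_n,s)-c_n(x_0,s)|\le L|x_n-x_0|$, and the last inequality is (\ref{bG}). Dividing by $\tau$ and letting $n\to\infty$, we get $\varphi_t(x_0,t_0)\le G(x_0,t_0,p_0)$.

Thus $u$ is a subsolution. The same argument at a minimum, with the inequalities reversed, shows that it is a supersolution.\hfill$\Box$

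\section{Uniqueness of weak solutions for expanding fronts}\label{secuniq}

In this section we assume {\bf (H0)}, {\bf (H1)}, (\ref{lgb0}) and $c[\chi]\ge\delta\ge0$, as in Theorem \ref{thuniq}. Proposition \ref{prop} then applies to every weak solution $u$. Put $\eta=\eta_0e^{-LT}/2$. By part (c), for every $t\in[0,T)$,
\begin{equation}\label{lgb}
|Du(\cdot,t)|\ge\eta\quad\text{a.e. on }\{|u(\cdot,t)|\le\eta_0/2\}.
\end{equation}
Since $Du(\cdot,t)$ vanishes almost everywhere on $\{u(\cdot,t)=0\}$, it follows that
\begin{equation}\label{null}
\LN(\{u(\cdot,t)=0\})=0\quad\text{for every }t\in[0,T).
\end{equation}
Uniqueness requires a quantitative version of (\ref{null}).

\begin{Lemma}{\bf (Thin bands around the front)}\label{band}\\
Assume {\bf (H2)} and either (i) or (ii). For every weak solution $u$ and every $t_0\in[0,T)$,
$$
\frac1\alpha\int_{t_0}^{t_0+\tau}\LN(\{|u(\cdot,t)|\le\alpha\})\,dt\longrightarrow0\qquad\text{as }(\alpha,\tau)\to(0^+,0^+).
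$$
\end{Lemma}

\noindent{\bf Proof of Lemma \ref{band}.}
Let $0<\alpha<\min(1,\eta_0/2)$ and consider the truncation
$$\zeta=\min\big(\max(u+\alpha,0),\,2\alpha\big).$$
It is Lipschitz, takes values in $[0,2\alpha]$ and vanishes for $|x|\ge R$. Almost everywhere, its derivatives are those of $u$ multiplied by $\1_{\{|u|\le\alpha\}}$.

\smallskip
\noindent{\it 1. Case (i): integration in time.}
By Proposition \ref{prop}(a) and (\ref{lgb}), $\delta\eta\1_{\{|u|\le\alpha\}}\le\zeta_t$ almost everywhere. If $K$ is a Lipschitz constant for $u$, then $\zeta(x,t_0+\tau)=\zeta(x,t_0)$ unless $|u(x,t_0)|\le\alpha+K\tau$. Hence
\begin{align*}
\delta\eta\int_{t_0}^{t_0+\tau}\LN(\{|u(\cdot,t)|\le\alpha\})\,dt
&\le\int_{\R^N}\big(\zeta(x,t_0+\tau)-\zeta(x,t_0)\big)\,dx\\
&\le2\alpha\,\LN(\{|u(\cdot,t_0)|\le\alpha+K\tau\}).
\end{align*}
The last set is bounded once $\alpha+K\tau<1$, so its measure tends to $0$ by (\ref{null}).

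\smallskip
\noindent{\it 2. Case (ii): integration by parts in space.}
By {\bf (H2)}, Proposition \ref{prop}(d) applies with $N_2=N_1+|N_0|_{L^1}$. Fix $t$ and omit it from the notation. For $h\in\R^N$,
\begin{multline*}
\int\big(u(x+h)-u(x)\big)\big(\zeta(x+h)-\zeta(x)\big)\,dx\\
=-\int\big(u(x+h)+u(x-h)-2u(x)\big)\zeta(x)\,dx\le C'|h|^2\int\zeta .
\end{multline*}
Divide by $|h|^2$, let $h\to0$ along each coordinate axis, and add the results. With (\ref{lgb}), this gives
$$
\eta^2\LN(\{|u|\le\alpha\})\le\int Du\cdot D\zeta\le NC'\int\zeta\le2\alpha NC'\LN(B(0,R)).
$$
The quantity in the lemma is therefore $O(\tau)$.\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{thuniq}.}

\noindent{\it 1. Weak solutions are classical.}
By (\ref{null}), a weak solution $u$ is classical and $\chi=\1_{\{u\ge0\}}$ almost everywhere. We take $\chi$ to be exactly this function, which changes $c[\chi]$ only on a null set of times.

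As $s\to t$, $\chi(y,s)\to\chi(y,t)$ whenever $u(y,t)\ne0$, hence for almost every $y$. Since $\chi$ vanishes for $|y|\ge R$, the map $t\mapsto\chi(\cdot,t)$ is continuous into $L^1$. Moreover,
\begin{multline*}
|c[\chi](x,s)-c[\chi](x,t)|\le|c_0(\cdot,s)-c_0(\cdot,t)|_{L^1}+|c_1(x,s)-c_1(x,t)|\\
+\int|c_0(x-y,t)|\,|\chi(y,s)-\chi(y,t)|\,dy,
\end{multline*}
which tends to $0$ by {\bf (H1)} and dominated convergence. Being $L$-Lipschitz in $x$, the velocity $c[\chi]$ is jointly continuous. Taking $b=0$ and $G=c[\chi](x,t)|p|$ in Definition \ref{defL1} gives the usual viscosity inequalities.

\smallskip
\noindent{\it 2. Uniqueness in both cases.}
Suppose that $u\ne\tilde u$ are weak solutions, and let $t_0\in[0,T)$ be the largest time up to which they coincide. For small $\tau>0$ set
$$\alpha=\sup_{\R^N\times[t_0,t_0+\tau]}|u-\tilde u|.$$
Then $\alpha>0$, and $\alpha\to0$ as $\tau\to0$. By Step 1, the velocities are $c=c[\1_{\{u\ge0\}}]$ and $\tilde c=c[\1_{\{\tilde u\ge0\}}]$, so they agree up to time $t_0$. For $t\in[t_0,t_0+\tau]$, the functions $u$ and $\tilde u$ have the same sign wherever $|u|>\alpha$. Since $|c_0|\le m_0$, it follows that
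$$|(c-\tilde c)(\cdot,t)|_\infty\le m_0\,\LN(\{|u(\cdot,t)|\le\alpha\}).$$
Proposition \ref{prop}(b) now yields
$$
1\le\frac{\Lambda m_0}{\alpha}\int_{t_0}^{t_0+\tau}\LN(\{|u(\cdot,t)|\le\alpha\})\,dt,
$$
which contradicts Lemma \ref{band} as $\tau\to0$.\hfill$\Box$

\section*{Appendix: the control formula (proof of Theorem \ref{thcontrol})}

For control problems that are measurable in time, see \cite{ishii,lp}. The direct argument below is a version of the proximal aiming method described in \cite{clsw}.

\smallskip
\noindent{\it 1. Reduction to one inequality.}
Fix $x$ and $0<t<T$, and let $\mathcal Z$ be the set of admissible paths on $[0,t]$ ending at $x$. These paths are $M$-Lipschitz. Admissibility can be written as $|z(s')-z(s)|\le\int_s^{s'}c(z(r),r)\,dr$ for $s<s'$, a condition preserved by uniform convergence. So $\mathcal Z$ is compact, and the maximum in (\ref{control}) is attained.

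Let $(v,\gamma,Z)$ be either $(u,c,\mathcal Z)$, or $(-u,-c,\{z\})$ with $z\in\mathcal Z$ arbitrary. In both cases $v$ is a subsolution for the velocity $\gamma$. The two inequalities contained in (\ref{control}) are the two instances of
\begin{equation}\tag{A.1}\label{goal}
v(x,t)\le\max_{z\in Z}v(z(0),0).
\end{equation}
Given $z\in Z$, $s_0\in(0,t]$ and $p\in\R^N$, we can modify $z$ on $[0,s_0)$, staying in $Z$, so that
\begin{equation}\tag{A.2}\label{aim}
p\cdot\dot z(s)\le-\gamma(z(s),s)|p|\quad\text{a.e. in }(0,s_0).
\end{equation}
Indeed, in the first case we use the control $-p/|p|$ on $(0,s_0)$ if $p\neq0$. In the second case (\ref{aim}) already holds, because $|\dot z|\le c(z,s)$.

\smallskip
\noindent{\it 2. Penalization.}
For $\e>0$, let $(y_0,s_0,z)$ maximize
$$F(y,s,z)=v(y,s)-\e^{-1}e^{2Ls}|y-z(s)|^2-\e s$$
over $\R^N\times[0,t]\times Z$. We show in Step 3 that $s_0=0$. Granting this,
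$$
v(x,t)-\e t\le v(y_0,0)-\e^{-1}|y_0-z(0)|^2\le v(z(0),0)+\tfrac\e4|Du_0|_\infty^2,
$$
and (\ref{goal}) follows as $\e\to0$.

\smallskip
\noindent{\it 3. The maximum is attained at time $0$.}
Suppose that $s_0>0$. Put $w=y_0-z(s_0)$ and $p=2\e^{-1}e^{2Ls_0}w$. We may assume (\ref{aim}), since the modification does not change $z(s_0)$. Write $\rho^2=|y-y_0|^2+(s-s_0)^2$. For $(y,s)$ near $(y_0,s_0)$ with $s\le s_0$, expanding the inequality $F(y,s,z)\le F(y_0,s_0,z)$ gives
\begin{multline*}
v(y,s)-v(y_0,s_0)\le p\cdot(y-y_0)+p\cdot(z(s_0)-z(s))\\
-(L|p||w|+\e)(s_0-s)+O(\rho^2).
\end{multline*}
By (\ref{aim}) and $|z(r)-y_0|\le|w|+M(s_0-r)$,
$$p\cdot(z(s_0)-z(s))\le-\int_s^{s_0}\gamma(y_0,r)|p|\,dr+L|p||w|(s_0-s)+O(\rho^2).$$
The terms $L|p||w|(s_0-s)$ cancel. For a large constant $A>0$ we thus have
\begin{equation}\tag{A.3}\label{touch}
v(y,s)-v(y_0,s_0)\le\varphi(y,s)+\int_{s_0}^sb(r)\,dr,
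\end{equation}
where, $K$ being a Lipschitz constant for $v$,
\begin{align*}
\varphi(y,s)&=p\cdot(y-y_0)+\e(s-s_0)+A\rho^2,\\
b(r)&=\gamma(y_0,r)|p|+(K+M|p|)\1_{\{r>s_0\}}.
\end{align*}
Inequality (\ref{touch}) extends from $s=s_0$ to $s>s_0$, because there $b\ge K$ and $\varphi$ increases with $s$. So $v-\int_0^sb-\varphi$ has a local maximum at $(y_0,s_0)$. Finally,
$$\gamma(y,s)|q|-b(s)\le M|q-p|+L|p||y-y_0|=:G(y,s,q).$$
Definition \ref{defL1} gives $\e=\varphi_s(y_0,s_0)\le G(y_0,s_0,p)=0$, which is absurd.\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{acm} O. Alvarez, P. Cardaliaguet and R. Monneau, Existence and uniqueness for dislocation dynamics with nonnegative velocity, \emph{Interfaces Free Bound.} 7 (2005), 415--434.

\bibitem{ahlm} O. Alvarez, P. Hoch, Y. Le Bouar and R. Monneau, Dislocation dynamics: short-time existence and uniqueness of the solution, \emph{Arch. Ration. Mech. Anal.} 181 (2006), 449--504.

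\bibitem{barles} G. Barles, A new stability result for viscosity solutions of nonlinear parabolic equations with weak convergence in time, \emph{C. R. Math. Acad. Sci. Paris} 343 (2006), 173--178.

\bibitem{bclm} G. Barles, P. Cardaliaguet, O. Ley and R. Monneau, Global existence results and uniqueness for dislocation equations, \emph{SIAM J. Math. Anal.} 40 (2008), 44--69; arXiv:math/0702153.

\bibitem{bclmt1} G. Barles, P. Cardaliaguet, O. Ley and A. Monteillet, Existence of weak solutions for general nonlocal and nonlinear second-order parabolic equations, \emph{Nonlinear Anal.} 71 (2009), 2801--2810; arXiv:0806.1890.

\bibitem{bclmt2} G. Barles, P. Cardaliaguet, O. Ley and A. Monteillet, Uniqueness results for nonlocal Hamilton--Jacobi equations, \emph{J. Funct. Anal.} 257 (2009), 1261--1287; arXiv:0803.2480.

\bibitem{bl} G. Barles and O. Ley, Nonlocal first-order Hamilton--Jacobi equations modelling dislocations dynamics, \emph{Comm. Partial Differential Equations} 31 (2006), 1191--1208; arXiv:math/0603570.

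\bibitem{bs} G. Barles and P. E. Souganidis, Convergence of approximation schemes for fully nonlinear second order equations, \emph{Asymptotic Anal.} 4 (1991), 271--283.

\bibitem{clsw} F. H. Clarke, Yu. S. Ledyaev, R. J. Stern and P. R. Wolenski, \emph{Nonsmooth Analysis and Control Theory}, Springer, 1998.

\bibitem{eg} L. C. Evans and R. F. Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem{ggi} Y. Giga, S. Goto and H. Ishii, Global existence of weak solutions for interface equations coupled with diffusion equations, \emph{SIAM J. Math. Anal.} 23 (1992), 821--835.

\bibitem{hh} N. Hamamuki and K. Hirose, A dynamical approach to lower gradient estimates for viscosity solutions of Hamilton--Jacobi equations, \emph{SIAM J. Math. Anal.} 55 (2023).

\bibitem{ishii} H. Ishii, Hamilton--Jacobi equations with discontinuous Hamiltonians on arbitrary open sets, \emph{Bull. Fac. Sci. Engrg. Chuo Univ.} 28 (1985), 33--77.

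\bibitem{ley} O. Ley, Lower-bound gradient estimates for first-order Hamilton--Jacobi equations and applications to the regularity of propagating fronts, \emph{Adv. Differential Equations} 6 (2001), 547--576.

\bibitem{lp} P.-L. Lions and B. Perthame, Remarks on Hamilton--Jacobi equations with measurable time-dependent Hamiltonians, \emph{Nonlinear Anal.} 11 (1987), 613--621.

\bibitem{mont} A. Monteillet, Convergence of approximation schemes for nonlocal front propagation equations, \emph{Math. Comp.} 79 (2010), 125--146.

\bibitem{rlf} D. Rodney, Y. Le Bouar and A. Finel, Phase field methods and dislocations, \emph{Acta Mater.} 51 (2003), 17--30.

\end{thebibliography}

\end{document}
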